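\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of a bound on the domination number of plane triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of \v Spacapan's bound $17n/53$ on the domination number of a plane triangulation with $n>6$ vertices. The proof gives the slightly better bound $7n/22$. It uses only that the graph is connected and that every edge lies in two triangles, so it applies on every closed surface. We also give a separate, shorter proof of \v Spacapan's reducibility theorem for weak near-triangulations.
\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ {\em dominates} a set $U$ if each vertex of $U$ belongs to $S$ or has a neighbor in $S$. The {\em domination number} $\gamma(G)$ is the least size of a set that dominates $V(G)$. By a {\em plane triangulation} we mean a simple plane graph in which each face is bounded by a triangle.

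Matheson and Tarjan \cite{mt} showed that $\gamma(G)\le n/3$ for every plane triangulation $G$ on $n$ vertices, and conjectured that $n/4$ vertices suffice when $n$ is large. The conjecture holds when the maximum degree is 6 \cite{kp}. The bound $n/3$ was carried over to some surfaces of small genus in \cite{hkn,pz}, and to all closed surfaces in \cite{fm}. The first constant below $1/3$ for general plane triangulations is due to \v Spacapan.

\begin{theorem}[\cite{sp}]\label{old}
If $G$ is a plane triangulation with $n>6$ vertices, then $\gamma(G)\le 17n/53$.
\end{theorem}

He derived it from a reducibility theorem for weak near-triangulations, which he proved by a long case analysis. Christiansen, Rotenberg and Rutschmann \cite{crr} later obtained the stronger bound $2n/7$ for $n>10$ in a 47-page paper, by an induction with a penalty function. Francis, Illickan, Jose and Rajendraprasad \cite{fijr} used the Four Color Theorem to obtain the bound $(1-\alpha)n/2$ when there is an independent set of size $\alpha n$.

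Our aim is a simple proof of Theorem \ref{old}. We do not reach the constant $2/7$, but we need no embedding.

\begin{theorem}\label{main}
Let $G$ be a connected graph with $n>6$ vertices in which every edge lies in at least two triangles. Then $\gamma(G)\le 7n/22$.
\end{theorem}

A simple triangulation of the plane or of a closed surface with $n>6$ vertices satisfies these hypotheses. Since $7/22<17/53$, Theorem \ref{old} follows.

Two ideas are taken from \cite{sp}. One is to delete sets that cost one dominating vertex per four vertices, while keeping every remaining vertex in a triangle. The other is to compare the resulting dominating set with a second one that contains all deleted vertices. Passing to a minimal cover, in which each member has a private vertex, is a known device in hypergraph domination. In that setting the bound $n/3$ holds whenever all edges have size at least three and no vertex is isolated; see Bujt\'as, Henning and Tuza \cite{bht}, and Henning and L\"owenstein \cite{hl} for the extremal hypergraphs. Our simplification comes from dropping all conditions on faces and choosing a minimal cover with as many triangles as possible. A single exchange of triangles then does most of the work of the case analysis.

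Sections \ref{dom} and \ref{covers} contain the whole proof of Theorem \ref{main}. Section \ref{red} is not needed for the bound. There we reprove the reducibility theorem, which is the main structural result of \cite{sp}. None of our proofs relies on a result cited above.

\section{The domination number of triangulations}\label{dom}

All graphs are finite and simple, and $N[x]$ is the set consisting of $x$ and its neighbors. A {\em triangle} $abc$ is any set of three pairwise adjacent vertices. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.

\begin{definition}
For $k\ge2$, a {\em $k$-sun} is a set of $2k$ vertices, labelled $x_1,y_1,\dots,x_k,y_k$, such that $x_iy_ix_{i+1}$ is a triangle for each $i$ modulo $k$. The vertices $y_i$ are its {\em ears}. Further edges among these vertices are allowed.
\end{definition}

\begin{lemma}\label{sun}
Let $P$ be a $k$-sun.
\begin{itemize}
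\item[(i)] If $k$ is even, then $P$ is dominated by $|P|/4$ vertices.
\item[(ii)] If $k$ is odd and $y$ is an ear, then $P-y$ is dominated by $(|P|-2)/4$ vertices.
\item[(iii)] If $k$ is odd, then each vertex of $P$ lies in a set of $(|P|+2)/4$ vertices that dominates $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the vertices $x_i$ with $i$ even and $2\le i\le k$. They dominate $P$ if $k$ is even, and $P-y_k$ if $k$ is odd. In the odd case, adding any vertex of the triangle $x_ky_kx_1$ gives a set that dominates $P$. Rotating the labels completes the proof.
\end{proof}

The bound comes from the following decomposition, which is proved in the next section.

\begin{theorem}\label{dec}
Let $G$ be as in Theorem \ref{main}. Then $V(G)$ can be partitioned into a possibly empty set $X$ and sets called {\em pieces}, each of which is a triangle or a $k$-sun with $k$ odd, so that
\begin{itemize}
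\item[(i)] $X$ is dominated by at most $|X|/4$ vertices;
\item[(ii)] every piece that is a triangle is dominated by $X$;
\item[(iii)] every piece that is a $3$-sun is dominated by $X+v$ for some vertex $v$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We build two dominating sets of $G$. The set $S_1$ dominates each part separately, using (i) and Lemma \ref{sun}. The set $S_2$ consists of $X$, the vertex given by (iii) for each $3$-sun, and a dominating set of each larger sun. The parts contribute at most the following numbers of vertices.
\[
\begin{array}{l|c|c|c|c}
\text{part}&\text{size}&\text{to }|S_1|&\text{to }|S_2|&\text{to }10|S_1|+|S_2|\\ \hline
X&|X|&|X|/4&|X|&7|X|/2\\
\text{triangle}&3&1&0&10\\
3\text{-sun}&6&2&1&21\\
k\text{-sun},\ k\ge5&2k&(k+1)/2&(k+1)/2&11(k+1)/2
\end{array}
\]
In every row the last entry is at most $7/2$ times the size. Hence $11\gamma(G)\le 10|S_1|+|S_2|\le 7n/2$.
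\end{proof}

\section{Covers by triangles}\label{covers}

This section proves Theorem \ref{dec}.

\begin{definition}\label{rem}
A set $D$ of vertices of a graph $H$ is {\em removable} in $H$ if every vertex of $H-D$ lies in a triangle of $H-D$.
\end{definition}

Call $D\subseteq V(G)$ {\em cheap} if it is dominated by at most $|D|/4$ vertices of $G$. The empty set is cheap and removable in $G$. Let $X$ be a maximal set with these two properties, and put $H=G-X$. Then (i) holds. A disjoint union of cheap sets is cheap, so
\begin{equation}\label{max}
\text{no nonempty cheap subset of $V(H)$ is removable in $H$.}
\end{equation}

A {\em cover} is a set of triangles of $H$ whose union is $V(H)$. Covers exist because $X$ is removable. A vertex is {\em private} if it lies in just one triangle of the cover. Thus a cover is minimal under inclusion if and only if each of its triangles has a private vertex. Among all minimal covers, choose one, $\mathcal T$, with the largest number of triangles.

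\begin{lemma}\label{pieces}
The triangles of $\mathcal T$ form pairwise disjoint single triangles and $k$-suns with $k$ odd. All ears of these suns are private.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $H$ that is not private. Discard from $\mathcal T$ the triangles containing $x$, and let $D$ be the set of vertices that become uncovered. Then $D\subseteq N[x]$ and $D$ is removable in $H$, so $|D|\le3$ by \eqref{max}. But $D$ contains $x$ and all private vertices of the discarded triangles. Hence $x$ lies in exactly two triangles of $\mathcal T$, and each of them has exactly one private vertex.

It follows that each triangle of $\mathcal T$ either is disjoint from all the others or has exactly two non-private vertices. These pairs are the edges of a $2$-regular multigraph on the non-private vertices, and its cycles give the suns. Each sun is removable in $H$, so its $k$ is odd by \eqref{max} and Lemma \ref{sun}(i).
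\end{proof}

We take these single triangles and suns as the pieces. Call a vertex $p$ of a piece $P$ {\em critical} if $P-p$ is dominated by at most $(|P|-2)/4$ vertices. Every ear is critical by Lemma \ref{sun}(ii).

\begin{lemma}\label{critical}
A critical vertex has no neighbor in another piece.
\end{lemma}

\begin{proof}
Suppose that a critical vertex $p\in P$ has a neighbor $q$ in a piece $Q\ne P$. Some set of at most $(|Q|+2)/4$ vertices contains $q$ and dominates $Q$: use Lemma \ref{sun}(iii), or take $\{q\}$ if $Q$ is a triangle. This set also dominates $p$. So $P\cup Q$ is cheap. It is also removable in $H$, contrary to \eqref{max}.
\end{proof}

\begin{lemma}\label{triangle}
Every piece that is a triangle is dominated by $X$.
\end{lemma}

\begin{proof}
Suppose that $abc$ is a piece and $a$ has no neighbor in $X$. There are triangles $abc'$ and $acb'$ with $c'\ne c$ and $b'\ne b$, where possibly $b'=c'$. The vertices $b'$ and $c'$ are neighbors of $a$ in other pieces, so they are not ears, by Lemma \ref{critical}.

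In $\mathcal T$, replace $abc$ by $abc'$ and $acb'$. The result is a cover in which the two new triangles have the private vertices $b$ and $c$. Every ear is still private, and every other single triangle loses at most two of its three private vertices. So this cover is minimal and is larger than $\mathcal T$, a contradiction.
\end{proof}

\begin{lemma}\label{threesun}
Every piece $P$ that is a $3$-sun is dominated by $X+v$ for some vertex $v$.
\end{lemma}

\begin{proof}
Suppose not. If $p\in P$ is critical, then one vertex dominates $P-p$, so $p$ has no neighbor in $X$. By Lemma \ref{critical}, all neighbors of $p$ then lie in $P$.

No single vertex dominates $P$, so $x_1y_2$, $x_2y_3$ and $x_3y_1$ are not edges. The edge $x_1y_1$ lies in a triangle other than $x_1y_1x_2$. Its third vertex is in $P$, because $y_1$ is critical, and it is neither $y_2$ nor $x_3$. So it is $y_3$. By symmetry the three ears are pairwise adjacent. Now $y_1$ dominates $P-x_3$, so $x_3$ is critical, and likewise $x_1$ and $x_2$ are critical. Thus no edge leaves $P$. This is impossible, since $G$ is connected and $n>6$.
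\end{proof}

This proves Theorem \ref{dec}, and with it Theorems \ref{main} and \ref{old}.

\section{Reducibility of weak near-triangulations}\label{red}

We use the terminology of \cite{sp}. A {\em weak near-triangulation} is a plane graph, possibly empty or disconnected, in which each bounded face is bounded by a triangle and each vertex lies in a triangle. A vertex is {\em external} if it is on the unbounded face, and {\em internal} otherwise. A weak near-triangulation $G$ is {\em reducible} if $G-D$ is a weak near-triangulation for some set $D$ of at least four vertices that is dominated by one of its own vertices.

\begin{theorem}[\cite{sp}]\label{reducible}
If a weak near-triangulation $G$ is not reducible, then every non-outerplanar block $B$ of $G$ has exactly six vertices.
\end{theorem}

Fix such $G$ and $B$. From now on ``removable'' means removable in $G$. We find a removable triangle in $B$, extend it to a removable $3$-sun, and show that this sun contains all vertices of $B$.

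\subsection{Removable sets}

For $A\subseteq V(G)$, let $[A]$ be the set of vertices of $G$ that lie in no triangle of $G-A$. It is the smallest removable set containing $A$. We omit braces inside the brackets. We use four facts.

\begin{itemize}
\item[(F1)] {\em A removable set $D$ that contains an external vertex and is dominated by one of its vertices has size at most $3$.}

Indeed, $G[D]$ is connected, so all faces incident with $D$ merge into the unbounded face of $G-D$. Hence $G-D$ is a weak near-triangulation.

\item[(F2)] {\em $[A+x]\setminus[A]\subseteq N[x]$.}

A vertex of this set lies in a triangle of $G-A$, and that triangle contains $x$.

\item[(F3)] {\em If $[A]\subseteq N[x]$ and $[A+x]$ contains an external vertex, then $|[A+x]|\le3$. In particular, let $A$ be removable and contain an external vertex. If $|A|=3$, its vertices have no common neighbor. If $|A|=2$, then $A+x$ is removable for each common neighbor $x$.}

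This follows from (F1) and (F2).

\item[(F4)] {\em Let $z$ be internal and let $p,q\ne z$. Then $z\notin[p]$, and if $z\in[p,q]$, then $z,p,q$ have a common neighbor.}

The faces at $z$ arrange its neighbors in a cycle, the {\em link} of $z$. If $z\in[A]\setminus A$, then $A$ meets every edge of the link. One vertex cannot do this. If $\{p,q\}$ does, then any other vertex of the link is adjacent to both $p$ and $q$.
\end{itemize}

\begin{lemma}\label{grow}
Let $T=\{u,a,b\}$ be a removable set of size $3$ with $a$ external. Let $uar$ and $ubs$ be triangles with $r,s\notin T$, and put $R=[T+r]\setminus T$. Then $R$ contains a vertex $y$ not adjacent to $u$. If $s\notin R$, then moreover
\begin{itemize}
\item[(i)] $R=\{r,y\}$, and $\{a,r,y\}$ is removable;
\item[(ii)] for each triangle $ryt$ of $G-T$ with $t\ne s$, the set $E=[T+r+t]\setminus T$ is dominated by $t$ and has at least four vertices.
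\end{itemize}
\end{lemma}

\begin{proof}
By (F1), $u$ does not dominate $[T+r]$, which gives $y$. Let $s\notin R$. Then $R+a$ is removable, because $T\cup R$ is removable and $ubs$ is a triangle. As $R+a\subseteq N[r]$, (F1) gives (i). In (ii) we have $R\subseteq N[t]$, so $E\subseteq N[t]$ by (F2). If $E=\{r,y,t\}$, then $s\notin E$. So $E+a$ is again removable and dominated by $r$, contrary to (F1).
\end{proof}

\subsection{A removable triangle}

\begin{lemma}\label{start}
$B$ contains a removable triangle with one internal and two external vertices.
\end{lemma}

\begin{proof}
{\bf Case 1:} $[u]\ne\{u\}$ for some internal vertex $u$ of $B$.

By (F2)--(F4), $[u]-u$ consists of one or two external neighbors of $u$. Let $a$ be one of them, and let $r,r'$ be its neighbors on the link of $u$. Every triangle containing $a$ contains $u$, so the edge $ar$ is on only one bounded face, and $r$ is external. If $[u]=\{u,a\}$, then $uar$ is removable by (F3). So let $T=[u]=\{u,a,b\}$. We are done if $a$ and $b$ are adjacent, so suppose that they are not.

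The vertices $a,b$ split the link of $u$ into two arcs. Let $s$ be the neighbor of $b$ on the arc through $r'$. Close the path $aub$ by a curve through the unbounded face. The resulting closed curve separates $r$ from $r'$ and $s$, so the component $K$ of $G-T$ containing $r$ avoids $r'$ and $s$. Apply Lemma \ref{grow}. The set $R$ lies in $K$, so $s\notin R$. The vertex $y$ lies in a triangle of $G-T$, which has the form $ryt$ with $t$ in $K$. The set $E$ from (ii) also lies in $K$. It is removable, because $T\cup E$ is removable and the triangles $uar'$ and $ubs$ avoid $E$. Since $r\in E$ is external, this contradicts (F1).

\medskip\noindent
{\bf Case 2:} $[v]=\{v\}$ for every internal vertex $v$ of $B$.

By (F3), $|[v,a]|\le3$ for every such $v$ and every external neighbor $a$ of $v$. As $B$ is not outerplanar, it has an internal vertex. Start in a face at that vertex and walk across edges to the unbounded face. The first edge crossed that has two external ends gives a triangle $uab$ of $B$ with $u$ internal and $a,b$ external. If $[u,a]=\{u,a\}$, then $uab$ is removable by (F3). So let $[u,a]=\{u,a,e\}$. By (F2), $e$ is adjacent to $a$, and by (F3) and (F4), $e$ is external. We are done if $e$ is adjacent to $u$, so suppose that it is not.

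Then $[a]=\{a,e\}$ by (F2) and (F4). Take a triangle $aet$. By (F3) it is removable, and $t$ is not adjacent to $u$. The set $[a,t,u]$ contains the four vertices $a,e,t,u$, so by (F1) it contains a vertex $z\notin N[a]$. As $z$ is in neither $[a,t]$ nor $[a,u]$, it is adjacent to both $u$ and $t$. Thus $auzt$ is a chordless $4$-cycle of $B$. Let $atv$ be the face on the edge $at$ inside this cycle. Then $v$ lies strictly inside the cycle, so it is an internal vertex of $B$. Hence $[v,a]=\{v,a,e\}$. These three vertices have the common neighbor $t$, contrary to (F3).
\end{proof}

\subsection{A removable sun}

Let $T=\{u,a,b\}$ be given by Lemma \ref{start}, with $u$ internal. Choose an arc of length at least two from $a$ to $b$ on the link of $u$. Let $r$ and $s$ be the neighbors of $a$ and $b$ on this arc, so that $uar$ and $ubs$ are faces. By (F3), $as$ and $br$ are not edges; in particular $r\ne s$. Since $T$ is a triangle, every set of the form $[T\cup A]\setminus T$ is removable. Put $R=[T+r]\setminus T$ and $S=[T+s]\setminus T$.

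\begin{lemma}\label{extend}
There is a vertex $y\notin N[u]$ such that $rsy$ is a triangle and $T\cup\{r,s,y\}$ is removable.
\end{lemma}

\begin{proof}
We first show that $R\cap S$ contains a vertex not adjacent to $u$. Suppose not. Lemma \ref{grow} gives vertices $y\in R\setminus S$ and $y'\in S\setminus R$ not adjacent to $u$. We have $s\notin R$, since otherwise $S\subseteq R$. As $y\in R\setminus S$, there is a triangle $ryt$ of $G-T$ with $t\ne s$. The set $E$ of Lemma \ref{grow}(ii) is removable, so $y$ is internal by (F1). If $y$ were not adjacent to $b$, then $y\in[a,r]$ by (F2). By (F4) the removable set $\{a,r,y\}$ would then have a common neighbor, contrary to (F3). So $y$ is adjacent to $b$, and by symmetry $y'$ is adjacent to $a$. The disjoint paths $ryb$ and $sy'a$ run outside the link of $u$, on which $a,r,s,b$ occur in this order. This contradicts planarity.

Now fix $y\in R\cap S$ not adjacent to $u$. Then $y$ lies in exactly one triangle of $G-T$, namely $rsy$. It remains to show that $W=[T+r+s]\setminus T$ has only three vertices. If $s\in R$, then $W=R\subseteq N[r]$. Otherwise $R=\{r,y\}$ by Lemma \ref{grow}(i), and $W\subseteq N[s]$ by (F2). By symmetry we may assume that $W\subseteq N[r]$.

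Suppose that $|W|\ge4$. Then $y$ is internal by (F1). One of the two faces on the edge $sy$ is not $rsy$, so its third vertex is in $T$, and this vertex can only be $b$. Hence $(T\cup W)\setminus\{b,s,y\}$ is removable. It has $|W|$ vertices, contains $a$ and $r$, and is dominated by $r$. This contradicts (F1).
\end{proof}

\subsection{The sun is the whole block}

\begin{proof}[Proof of Theorem \ref{reducible}]
Let $P=\{u,a,b,r,s,y\}$ be the removable set from Lemma \ref{extend}. The graph $G[P]$ is $2$-connected, so it lies in $B$. The vertices $u,s,r$ dominate $P-y$, $P-a$, $P-b$ respectively, and $uy$, $sa$, $rb$ are not edges. Call an edge of $G[P]$ {\em open} if its ends have a common neighbor outside $P$.

{\em No edge with an end in $\{a,b,y\}$ is open.} Suppose that $pq$ is such an open edge. Then $P\setminus\{p,q\}$ is removable and is dominated by one of its vertices, so all its vertices are internal by (F1). Hence $pq=ab$, the vertices $u,r,y$ are internal, and no other edge at $a$ is open. It follows in turn that the two faces on $au$ are $aub$ and $aur$, those on $ar$ are $aru$ and $ary$, and those on $ay$ are $ayr$ and $ayb$. These faces surround $a$, although $a$ is external.

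{\em The triangle $rsy$ bounds a face.} Otherwise the face on the edge $ry$ inside this triangle has its third vertex strictly inside. That vertex is not in $P$, because $a,b$ are external and $u$ is adjacent to $a$. So $ry$ is open, a contradiction.

{\em The triangle $urs$ bounds a face.} Otherwise $u$ has a neighbor $w$ strictly inside it. Let $z\in[T+w]\setminus(T\cup\{w,r,s\})$. By (F2), $z$ is adjacent to $w$, so it is strictly inside $urs$. Thus $z$ is internal and is adjacent to neither $a$ nor $b$. By (F4), some triangle containing $z$ avoids $w$. This triangle meets $T$, so $z$ is adjacent to $u$. Therefore $u$ dominates $[T+w]$, contrary to (F1).

Each of the edges $ur$, $us$, $rs$ now lies on two of the faces $uar$, $ubs$, $urs$, $rsy$, and no other edge of $G[P]$ is open. So every bounded face with an edge in $G[P]$ has all its vertices in $P$. Any vertex of $B$ lies on a cycle $C$ through the edge $ua$. Starting at $ua$ and passing from face to face inside $C$, we see that all vertices of $C$ are in $P$. Hence $V(B)=P$.
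\end{proof}

\end{document}
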